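\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Minimal submanifolds foliated by $(n-1)$-spheres\\ in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the minimal submanifolds of dimension $n\geq 3$ of a space form that are foliated by round $(n-1)$-spheres, or more generally by totally umbilical $(n-1)$-dimensional leaves. The codimension is arbitrary. Apart from the totally geodesic and the ruled ones, they all have a rotational symmetry, with the exception of one explicit one-parameter family in $\Sp^{2n+1}$. In particular, Riemann's minimal surfaces have no sphere-foliated analogue of higher dimension in any Euclidean space. The exceptional family contains closed submanifolds exactly when $n$ is a sum of two squares.
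\end{abstract}

\section*{Introduction}

By the work of Riemann and Enneper, a non-flat minimal surface of $\R^3$ foliated by arcs of circles is part of a catenoid or of one of Riemann's singly periodic examples (see \cite{MP} for a modern account). The latter are remarkable because their circles are not the orbits of any group of rotations. It is natural to ask for the same classification in higher dimension: \emph{which minimal submanifolds of dimension $n\geq3$ are foliated by round $(n-1)$-spheres, and must the spheres come from a symmetry?}

Answers are known under two kinds of additional hypotheses. The first is that the codimension be one. Jagy \cite{Ja} proved that a minimal hypersurface of $\R^{n+1}$, $n\geq 3$, foliated by spheres in parallel hyperplanes is rotationally symmetric, and hypersurfaces of the other space forms were treated by Park \cite{Pa}. The periodic minimal hypersurfaces of Kaabachi and Pacard \cite{KP}, which resemble Riemann's examples, are therefore not foliated by such spheres. The second hypothesis is that the submanifold be Lagrangian in $\C^n$. Castro and Urbano \cite{CU} showed that the only non-flat solution is then the Lagrangian catenoid of Harvey and Lawson \cite{HL}. Another proof was given by Anciaux, Castro and Romon \cite{ACR}. To our knowledge, the question has remained open without these hypotheses.

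\bigskip

In this paper we answer it in every codimension and in the three space forms $\R^N$, $\Sp^N$ and $\Hy^N$. The leaves may be open pieces of any totally umbilical submanifolds of dimension $n-1$, so that horospheres and equidistant submanifolds are allowed as well. Theorem \ref{main} says that a minimal submanifold with such a foliation is locally totally geodesic, or ruled, or a rotation hypersurface, or invariant under the diagonal action of $SO(n)$ on a copy of $\C^n$, or else a member of a single further family.

This last family shows that the rigidity found in the earlier work does not hold in general. Its members, which we call \emph{tilted}, are the submanifolds
\[
(t,x)\longmapsto \big(e^{iat}x_1,\ e^{ibt}x_2,\ e^{it}x_3,\dots,e^{it}x_{n+1}\big)\in\Sp^{2n+1},
\]
where $a^2+b^2=2n$, $0\leq b<1$, and $x$ runs through the small sphere of $\Sp^n$ given by
\[
\sqrt{a^2-1}\;x_1+\sqrt{1-b^2}\;x_2=\sqrt{\frac{a^2-b^2}{2n}}.
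\]
As in Riemann's examples, the distance from a leaf to its neighbours varies along the leaf, so the leaves are not orbits.

Two global consequences follow. In Euclidean space, the non-flat minimal submanifolds foliated by spheres form, up to similarity, one arc joining the catenoid to the Lagrangian catenoid, and only the catenoid occurs in codimension less than $n$ (Corollary \ref{euclid}). In $\Sp^N$, a closed tilted submanifold exists if and only if $N\geq 2n+1$ and $n$ is a sum of two squares (Corollary \ref{closed}).

We work in the classical light cone model of M\"obius geometry (\emph{cf} \cite{He}). Along each leaf, the minimal submanifold equation becomes a polynomial identity modulo the equation of the leaf. This way of exploiting a foliation by spheres is used in \cite{ACR} for the Hamiltonian stationary equation. In our setting the identity is only cubic, and it can be solved completely because a Lorentzian space contains no null plane. The argument needs $n\geq3$, and we make no claim about surfaces.

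\bigskip

Section 1 sets up the model and describes the examples. The mean curvature vector is computed in Section 2 and the classification is proved in Section 3. Section 4 integrates the $SO(n)$-invariant case, and Section 5 deals with the geometry of the tilted submanifolds.

\section{Submanifolds with an umbilical foliation}

Throughout, $n\geq3$ and $\kappa\in\{-1,0,1\}$. Let $\mathbb{L}=\R^{N+1,1}$ be Minkowski space, with scalar product $\la\cdot,\cdot\ra$, and fix a non-zero vector $q$ with $\la q,q\ra=-\kappa$. The space form of dimension $N$ and curvature $\kappa$ is a connected component $Q$ of
\[
\{X\in\mathbb{L}:\ \la X,X\ra=0,\ \la X,q\ra=1\}.
\]
For $\kappa=\pm1$, the map $X\mapsto X+\kappa q\in q^\perp$ identifies $Q$ with the usual sphere or hyperboloid. For $\kappa=0$, choose an origin $o\in Q$; the orthogonal projection onto $\{o,q\}^\perp$ identifies $Q$ with $\R^N$.

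We use the following standard facts \cite[Chapter 1]{He}. A connected totally umbilical submanifold of $Q$ of dimension $k\geq2$ is an open part of $Q\cap V$, where $V$ is a Lorentzian subspace of dimension $k+2$. It is totally geodesic if and only if $q\in V$.

By an \emph{umbilical foliation} of an immersed submanifold $M^n$ of $Q$ we mean a smooth foliation of codimension one whose leaves are totally umbilical in $Q$. In a foliated chart the leaves are indexed by a parameter $t$ in an interval, and they span a smooth family $V=V_t$ of Lorentzian subspaces of dimension $n+1$. The subspaces $V^\perp$ are positive definite.

We write $D$ for the derivative in $t$ of a curve in $\mathbb{L}$, and a prime for the induced covariant derivatives on $V$ and $V^\perp$. There is a family of linear maps $B:V\to V^\perp$ such that
\[
D\xi=\xi'+B\xi,\qquad D\eta=\eta'-B^*\eta
\]
for all sections $\xi$ of $V$ and $\eta$ of $V^\perp$. We split
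\[
q=u+m,\qquad u\in V,\quad m\in V^\perp,
\]
and we set
\[
G(\xi):=\la\xi,\xi\ra,\qquad \rho(\xi):=\la \xi,u\ra\quad(\xi\in V),\qquad W:=\ker\rho\subset V.
\]
Since $\rho=1$ on the leaf, $u\neq0$ and $\dim W=n$. Since $q$ is constant,
\begin{equation}\label{um}
u'=B^*m,\qquad m'=-Bu,\qquad \la u,u\ra+|m|^2=-\kappa .
\end{equation}
In particular $\rho'(\xi)=\la B\xi,m\ra$. The leaf is totally geodesic when $m=0$. When $u$ is timelike, the leaf is part of the round sphere
\begin{equation}\label{leaf}
\{-r^2u+ry:\ y\in W,\ |y|=1\},\qquad r^2:=-1/\la u,u\ra .
\end{equation}

The first three examples below are well known.

\begin{exem}\label{ruled}
If the leaves are totally geodesic, $M$ is \emph{ruled}. Ruled minimal submanifolds of space forms were classified by Barbosa, Dajczer and Jorge \cite{BDJ}.
\end{exem}

\begin{exem}\label{rotation}
Suppose that $W$ does not depend on $t$. The endomorphisms $\xi\mapsto\la x,\xi\ra y-\la y,\xi\ra x$ of $\mathbb{L}$, with $x,y\in W$, are skew, annihilate $q$ and preserve every $V_t$. Their values at a point $X$ of a leaf span $W\cap X^\perp$, which is the tangent space of the leaf. So the leaves are open parts of the orbits of a group of isometries of $Q$. If moreover $M$ lies in a totally geodesic submanifold of dimension $n+1$, it is a \emph{rotation hypersurface} of spherical, hyperbolic or parabolic type. The minimal ones are the catenoids of do Carmo and Dajczer \cite{dCD}.
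\end{exem}

\begin{exem}\label{centered}
View $Q$ as $\R^N$, as $\Sp^N\subset\R^{N+1}$ or as $\Hy^N\subset\R^{N,1}$. Suppose that the ambient vector space is an orthogonal sum $\C^n\oplus E$, with $\C^n$ positive definite. Extending the terminology of \cite{ACR}, we call \emph{centered} a submanifold of $Q$ of the form
\[
(s,x)\longmapsto\big(\gamma(s)x,\ \delta(s)\big),\qquad x\in\Sp^{n-1}\subset\R^n,
\]
where $\gamma$ is a curve in $\C\setminus\{0\}$ and $\delta$ is a curve in $E$. It is invariant under $SO(n)$. The minimal ones are described in Section 4.
\end{exem}

\begin{exem}\label{tilted}
Let $0\leq b<1$, and put
\[
a:=\sqrt{2n-b^2},\qquad h:=\sqrt{\frac1{2n}},\qquad r:=\sqrt{\frac{2n-1}{2n}},\qquad \sigma:=\sqrt{1-\frac{a^2b^2}{2n-1}}.
\]
The map $b\mapsto\sigma$ is a decreasing bijection from $[0,1)$ to $(0,1]$. In $\R^{n+1}$ consider the matrix $\Omega:=\mathrm{diag}(a,b,1,\dots,1)$ and the orthonormal vectors
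\[
z:=\frac{(\sqrt{a^2-1},\sqrt{1-b^2},0,\dots,0)}{\sqrt{a^2-b^2}},\qquad
\varepsilon:=\frac{(\sqrt{1-b^2},-\sqrt{a^2-1},0,\dots,0)}{\sqrt{a^2-b^2}}.
\]
With $w:=\sqrt{2n-1}\,\sigma\varepsilon=(r/h)\sigma\varepsilon$, a direct computation gives
\begin{equation}\label{omega}
\Omega^2z=(2n-1)z+w,\qquad \Omega^2y=y+\la w,y\ra z\quad\text{for }y\perp z .
\end{equation}
Let $\Sigma:=\{hz+ry:\ y\perp z,\ |y|=1\}\subset\Sp^n$. The \emph{tilted submanifold} $T_b$ is given by
\[
\R\times\Sigma\longrightarrow\Sp^{2n+1}\subset\C^{n+1},\qquad (t,x)\longmapsto e^{it\Omega}x .
\]
At $t=0$ the velocity $i\Omega x$ is orthogonal to $\R^{n+1}$, and by \eqref{omega}
\begin{equation}\label{speed}
|\Omega x|^2=2r^2\big(1+\sigma\la y,\varepsilon\ra\big)\qquad\text{for } x=hz+ry .
\end{equation}
So for $b>0$ we get a complete immersed submanifold. It spans $\C^{n+1}$ over $\R$, since the frequencies $a,b,1$ are positive and distinct. For $b=0$ we remove from $\Sigma$ the point $y=-\varepsilon$, and we get an immersion into $\Sp^{2n}$.
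\end{exem}

\section{Computation of the mean curvature vector}

\subsection{The general case}

\begin{lemm}\label{H}
A submanifold with an umbilical foliation is minimal if and only if
\begin{equation}\label{min}
\big(\rho(\xi)\,B'\xi+n\,|B\xi|^2\,m\big)\wedge B\xi=0
\end{equation}
for every $t$ and every point $\xi$ of the leaf with parameter $t$.
\end{lemm}

\begin{proof}
Identify the spaces $V_t$ with one another by parallel transport. Then $M$ is locally parametrized by $X=\xi/\rho(\xi)$, where $\xi=\xi(t)$ is a parallel null section of $V$ whose initial value runs through a local cross-section of the light cone. The derivatives of $X$ along the leaves lie in $V\cap X^\perp$, while
\[
X_t=\frac{B\xi}{\rho}-\frac{\rho'}{\rho}\,X .
\]
Hence $X_t$ is orthogonal to the leaves and $|X_t|^2=|B\xi|^2/\rho^2$. In particular $B\xi\neq0$.

For $\eta\in V^\perp$ orthogonal to $B\xi$, the vector $\nu:=\eta-\la\eta,m\ra X$ is orthogonal to $X$, to $q$ and to $dX$. These vectors form a space of dimension $N-n$, which is therefore the normal space of $M$ in $Q$. Since $\la d^2X,X\ra=-\la dX,dX\ra$, the second fundamental form satisfies
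\[
\la \mathrm{II},\nu\ra=\la d^2X,\eta\ra+\la\eta,m\ra\,\la dX,dX\ra .
\]
The second derivatives of $X$ along a leaf lie in $V$, and $\la X_{tt},\eta\ra=\la B'\xi,\eta\ra/\rho$. Taking the trace,
\[
\la n\vec H,\nu\ra=\Big\la \frac{\rho\,B'\xi}{|B\xi|^2}+n\,m,\ \eta\Big\ra .
\]
This vanishes for every admissible $\eta$ exactly when \eqref{min} holds.
\end{proof}

\subsection{The tilted submanifolds}

\begin{lemm}\label{Tmin}
Each $T_b$ is minimal.
\end{lemm}

\begin{proof}
By symmetry we may take $t=0$. At $x=hz+ry$, the vector $n\vec H$ is the normal component, within the sphere, of
\[
-\frac{n-1}{r}\,y-\frac{\Omega^2x}{|\Omega x|^2}.
\]
This vector lies in $\R^{n+1}=\R x\oplus T_x\Sigma\oplus\R\nu$, where $\nu:=rz-hy$, so only its component along $\nu$ matters. From \eqref{omega} and $r^2-h^2=(2n-2)h^2$ we obtain
\[
\la\Omega^2x,\nu\ra=(2n-2)hr+(r^2-h^2)\la w,y\ra=(2n-2)hr\big(1+\sigma\la y,\varepsilon\ra\big).
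\]
By \eqref{speed}, it follows that $\la n\vec H,\nu\ra=(n-1)h/r-(n-1)h/r=0$.
\end{proof}

\section{Classification of the minimal submanifolds}

\begin{theo}\label{main}
Let $M$ be a minimal submanifold of dimension $n\geq3$ of $\R^N$, $\Sp^N$ or $\Hy^N$ with an umbilical foliation. Then every point of a dense open subset of $M$ has a neighbourhood which is of one of the following types:
\begin{itemize}
\item totally geodesic;
\item ruled;
\item a rotation hypersurface of a totally geodesic submanifold of dimension $n+1$;
\item centered;
\item congruent to an open part of a tilted submanifold $T_b$, $0\leq b<1$. In this case the ambient space is a sphere.
\end{itemize}
\end{theo}

The proof is split into four lemmas. The first one collects the algebraic consequences of the hypothesis $n\geq 3$.

\begin{lemm}\label{alg}
Let $V$ be Lorentzian of dimension $n+1\geq4$, with quadratic form $G$.
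\begin{description}
\item[a)] A polynomial which vanishes on a non-empty open subset of the light cone is divisible by $G$.
\item[b)] If the $\ell_j$ are linear forms and $\ell_1\ell_2+\ell_3\ell_4=cG$, then $c=0$.
\item[c)] The restriction of $G$ to a hyperplane is non-zero and irreducible over $\R$.
\end{description}
\end{lemm}

\begin{proof}
Write $G=|\bar\xi|^2-\xi_0^2$ with $\bar\xi\in\R^n$. Modulo $G$, any polynomial has the form $P_0(\bar\xi)+\xi_0P_1(\bar\xi)$. If it vanishes on an open part of the cone, then $P_0=P_1=0$, because $|\bar\xi|$ is not a rational function. This proves \textbf{a)}. If \textbf{b)} or \textbf{c)} failed, $G$ would vanish on a subspace of dimension at least $n-1\geq2$, which is impossible in Lorentzian signature.
\end{proof}

Equation \eqref{min} is homogeneous in $\xi$. By Lemmas \ref{H} and \ref{alg} it therefore holds, for each $t$, as a polynomial identity modulo $G$. The discussion now depends on whether $B(W)$ is contained in the line $\R m$.

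\begin{lemm}\label{caseA}
Suppose that on some interval $m\neq0$, $B(W)\subset\R m$ and $B(V)\not\subset\R m$. Then the corresponding part of $M$ is a rotation hypersurface.
\end{lemm}

\begin{proof}
By hypothesis
\[
B\xi=\beta(\xi)\,m+\rho(\xi)\,e,
\]
where $\beta=\la\cdot,v\ra$ is a linear form on $V$, and $e\in V^\perp$ is non-zero and orthogonal to $m$. Equations \eqref{um} become
\[
u'=|m|^2v,\qquad m'=-\beta(u)\,m-\la u,u\ra\,e .
\]
Write $e'=f_1m+f_2e+\tilde e$, with $\tilde e$ orthogonal to $m$ and $e$. Differentiating $\la e,m\ra=0$ gives $f_1=\la u,u\ra|e|^2/|m|^2$. We have
\[
B'\xi=\big(\beta'-\beta(u)\beta+f_1\rho\big)m+\big((|m|^2-\la u,u\ra)\beta+f_2\rho\big)e+\rho\,\tilde e ,
\]
where the linear forms are evaluated at $\xi$. Since $m\wedge B\xi=\rho\,m\wedge e$, we may divide \eqref{min} by $\rho$. The coefficient of $m\wedge e$ then gives
\begin{equation}\label{A}
\big((n-1)|m|^2+\la u,u\ra\big)\beta^2+\rho\,\big(\beta'-(\beta(u)+f_2)\beta+(f_1+n|e|^2)\rho\big)=0
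\end{equation}
modulo $G$. By Lemma \ref{alg} \textbf{b)}, this holds identically on $V$.

We claim that $\beta$ is a multiple of $\rho$. If not, the two forms are independent on some subinterval. There, restricting \eqref{A} to $W$ yields
\[
\la u,u\ra=-(n-1)|m|^2 .
\]
Thus $u$ is timelike and $f_1=-(n-1)|e|^2$. By \eqref{um} we also have $(n-2)|m|^2=\kappa$, so $|m|$ is constant. Hence $0=\la m,m'\ra=-\beta(u)|m|^2$, and \eqref{A} reduces to $\beta'=f_2\beta-|e|^2\rho$. Differentiating $\beta(u)=0$, we find
\[
0=\beta'(u)+\beta(u')=-|e|^2\la u,u\ra+|m|^2\la v,v\ra .
\]
The first term on the right is positive. The second is non-negative, because $v$ is orthogonal to the timelike vector $u$. This contradiction proves the claim.

Consequently $B\xi=\rho(\xi)\zeta$ for a vector $\zeta\in V^\perp$ linearly independent of $m$. Then $u'=\la \zeta,m\ra u$, so $W$ is preserved by parallel transport. As $B$ vanishes on $W$, the subspace $W$ of $\mathbb{L}$ is constant. Equation \eqref{min} now reads $(\zeta'+n|\zeta|^2m)\wedge \zeta=0$, and we have $m'=-\la u,u\ra \zeta$. It follows that $V\oplus\R m\oplus\R \zeta$ is stable under $D$, hence constant. This Lorentzian subspace has dimension $n+3$ and contains $q$. So $M$ lies in a totally geodesic submanifold of dimension $n+1$, and we are in the situation of Example \ref{rotation}.
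\end{proof}

\begin{lemm}\label{caseB}
Suppose that on some interval $m\neq0$ and $B(W)\not\subset\R m$. After a change of the parameter $t$, there is a nowhere vanishing section $p$ of $V$ such that, with $\lambda:=\la\cdot,p\ra$,
\begin{equation}\label{B}
|B\xi|^2=G(\xi)+\rho(\xi)\lambda(\xi),\qquad B'\xi=-n\lambda(\xi)\,m .
\end{equation}
Moreover $u'$ is a multiple of $u$, and
\begin{equation}\label{upp}
u''=-\Big(n|m|^2+\frac{\la u,u\ra}{2}\Big)p-\Big(1+\frac{\lambda(u)}{2}\Big)u .
\end{equation}
If $u'$ vanishes identically, so does $p'$.
\end{lemm}

\begin{proof}
\textbf{Step 1:} \emph{the first identity in \eqref{B}.}
Restricting \eqref{min} to $W$, we see that $G|_W$ divides $|B\xi|^2\,m\wedge B\xi$. Some component of $m\wedge B\xi$ is a non-zero linear form on $W$, and $G|_W$ is irreducible by Lemma \ref{alg} \textbf{c)}. Hence $|B\xi|^2=c\,G(\xi)$ on $W$, for a smooth function $c(t)$. We have $c\neq0$ because $B(W)\neq0$, and then $c>0$ because $W$ contains spacelike vectors. A change of parameter multiplies $B$ by an arbitrary positive function, so we may assume $c=1$. The quadratic form $|B\xi|^2-G(\xi)$ then vanishes on $\ker\rho$, and so equals $\rho\lambda$ for a linear form $\lambda$. We have $\lambda\neq0$, since $G$ takes negative values.

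\medskip\noindent
\textbf{Step 2:} \emph{the second identity in \eqref{B}.}
Put $C\xi:=B'\xi+n\lambda(\xi)m$. Using Step 1 and dividing \eqref{min} by $\rho$, we get $C\xi\wedge B\xi=0$ modulo $G$. Denote by $B_j$ and $C_j$ the components of $B$ and $C$ in a basis of $V^\perp$. By Lemma \ref{alg} \textbf{b)}, $C_jB_k=C_kB_j$ identically on $V$. The rank of $B$ is at least that of $G|_W$, hence at least $2$, so we may assume that $B_1$ and $B_2$ are independent. Then $B_1$ divides $C_1$, and it follows that $C=\mu B$ for a scalar $\mu$.

Now differentiate the first identity, and recall that $\la B\xi,m\ra=\rho'(\xi)$. We obtain $2\mu(G+\rho\lambda)-2n\lambda\rho'=\rho'\lambda+\rho\lambda'$, that is
\[
2\mu\,G=(2n+1)\lambda\rho'+\rho\,(\lambda'-2\mu\lambda).
\]
Lemma \ref{alg} \textbf{b)} gives $\mu=0$. This is the second identity, and we are left with
\begin{equation}\label{lam}
(2n+1)\lambda\rho'+\rho\lambda'=0 .
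\end{equation}

\medskip\noindent
\textbf{Step 3:} \emph{$u'$ is a multiple of $u$.}
Otherwise $\rho$ and $\rho'$ are independent on some subinterval. There \eqref{lam} forces $\lambda=f\rho$, with $f\neq0$, and becomes $(2n+2)f\rho'+f'\rho=0$. This is a contradiction. Equation \eqref{lam} also shows that $u'=0$ implies $p'=0$.

\medskip\noindent
\textbf{Step 4:} \emph{the formula for $u''$.}
Polarizing the first identity in \eqref{B} gives
\begin{equation}\label{BB}
B^*B\xi=\xi+\tfrac12\rho(\xi)\,p+\tfrac12\lambda(\xi)\,u .
\end{equation}
By \eqref{um} and \eqref{B}, $u''=(B')^*m+B^*m'=-n|m|^2p-B^*Bu$, which is \eqref{upp}.
\end{proof}

\begin{lemm}\label{integ}
In the situation of Lemma \ref{caseB}, $M$ is centered over any interval on which $p$ is a multiple of $u$. Over any interval on which $p$ and $u$ are independent, $\kappa=1$ and $M$ is congruent to an open part of some $T_b$.
\end{lemm}

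\begin{proof}
For a parallel section $\xi$ of $V$, equations \eqref{B} and \eqref{BB} give
\begin{equation}\label{D2}
D\xi=B\xi,\qquad D^2\xi=B'\xi-B^*B\xi=-\xi-\lambda(\xi)\Big(nm+\frac u2\Big)-\frac{\rho(\xi)}2\,p .
\end{equation}
Since $u'$ is a multiple of $u$, the subspace $W$ is preserved by parallel transport. We may assume that the interval contains $t=0$.

\medskip\noindent
\emph{First case: $p$ is a multiple of $u$.}
We first check that $u$ is timelike. The form $G+\rho\lambda$ is non-negative and coincides with $G$ on $W$, so $W$ contains no timelike vector and $u$ is not spacelike. If $u$ were null, it would lie in $W$ and satisfy $Bu=0$, whereas \eqref{BB} would give $B^*Bu=u\neq0$. So $u$ is timelike and $W$ is positive definite.

The map $B$ is isometric on $W$. We identify $W\oplus B(W)$ at $t=0$ with $\C^n$, in such a way that $W=\R^n$ and $B$ is multiplication by $i$. A parallel section $y$ of $W$ satisfies $D^2y=-y$ by \eqref{D2}, hence $y(t)=e^{it}y(0)$. Therefore $W\oplus B(W)=\C^n$ for all $t$. This subspace is orthogonal to $u$. It is also orthogonal to $m$, because $\la By,m\ra=\la y,u'\ra=0$, and so it is orthogonal to $q$. By \eqref{leaf}, $M$ is parametrized by
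\[
(t,x)\longmapsto r(t)e^{it}x-r(t)^2u(t),\qquad x\in\Sp^{n-1},
\]
where the last term is orthogonal to $\C^n$. Passing to the usual model of $Q$ (with an origin $o$ orthogonal to $\C^n$ if $\kappa=0$), we see that $M$ is centered.

\medskip\noindent
\emph{Second case: $p$ and $u$ are independent.}
As $u''$ is a multiple of $u$, equation \eqref{upp} gives $\la u,u\ra=-2n|m|^2$. By \eqref{um}, $(2n-1)|m|^2=\kappa$. Hence $\kappa=1$ and $\la u,u\ra=-1/r^2$, where from now on $r$ and $h$ are the constants of Example \ref{tilted}. Since $\la u,u\ra$ is a non-zero constant and $u'$ is a multiple of $u$, we have $u'=0$. Then $p'=0$, and \eqref{upp} gives $\lambda(u)=-2$. We may thus write
\[
p=2r^2u+2h\,w,
\]
where $w$ is a non-zero parallel section of $W$. Define $z$ by
\[
hz:=q-r^2u=h^2u+m .
\]
It is a unit vector orthogonal to $q$ and to $W$. By \eqref{leaf}, the leaves, seen in the unit sphere of $q^\perp$, are open parts of the spheres $\{hz+ry:\ y\in W,\ |y|=1\}$.

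Since $2nh^2=1$, we have $nm+u/2=nhz$. Applying \eqref{D2} to $u$ and to a parallel section $y$ of $W$, we obtain
\[
D^2z=-(2n-1)z-w,\qquad D^2y=-y-\la w,y\ra z .
\]
Let $\Phi(t):\R^{n+1}\to q^\perp$ be the linear isometric map whose columns are $z$ and a parallel orthonormal basis of $W$. The last equations say that $D^2\Phi=-\Phi S$, where $S$ is the constant symmetric matrix
\[
S=\begin{pmatrix}2n-1& w^T\\ w& \mathrm{Id}\end{pmatrix}.
\]
The columns of $D\Phi$ lie in $B(V)$. This subspace is orthogonal to $V$, and also to $m$ because $B^*m=u'=0$. So $\Phi^TD\Phi=0$, and differentiating this relation gives $(D\Phi)^TD\Phi=S$. In particular $S\geq0$, that is $|w|^2=(2n-1)\sigma^2$ for some $\sigma\in(0,1]$.

Let $b\in[0,1)$ correspond to $\sigma$. Comparing with \eqref{omega}, we may change the orthonormal basis of $\R^{n+1}$ so that $S=\Omega^2$ and the leaves are open parts of $\Phi(t)\Sigma$. Then $D\Phi(0)=J\Omega$, where $J$ is an isometric map from the range of $\Omega$ to the orthogonal complement of the range of $\Phi(0)$. Therefore
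\[
\Phi(t)=\Phi(0)\cos(t\Omega)+J\sin(t\Omega),
\]
which is $e^{it\Omega}$ up to a linear isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work in a foliated chart. The conditions
\[
m=0,\qquad m\wedge B(V)=0,\qquad m\wedge B(W)=0
\]
define three nested closed subsets of the parameter interval. Their boundaries are nowhere dense, so it suffices to consider an interval on which each condition holds either everywhere or nowhere.

If $m=0$, then $M$ is ruled. If $m\neq0$ and $B(V)\subset\R m$, then $m'\in\R m$ by \eqref{um}, so $V\oplus\R m$ is constant. This subspace has dimension $n+2$ and contains $q$, hence $M$ is totally geodesic. If only the third condition holds, Lemma \ref{caseA} applies. If none holds, we apply Lemma \ref{caseB}, and then Lemma \ref{integ} away from the boundary of the closed set $\{p\wedge u=0\}$.
\end{proof}

\begin{rema}
The relation $(n-2)|m|^2=\kappa$ in the proof of Lemma \ref{caseA} is empty when $n=2$ and $\kappa=0$. This is where Riemann's surfaces escape the argument. The tilted submanifolds arise in the other branch of the discussion, in which $B$ is injective on $W$. This requires codimension at least $n-1$, so they cannot be seen among hypersurfaces.
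\end{rema}

\begin{rema}\label{cont}
Minimal submanifolds of space forms are real analytic, which allows us to pass from local to global statements. Recall that an isometry from a connected open subset of a connected, simply connected analytic Riemannian manifold $M_1$ onto an open subset of a complete analytic manifold $M_2$ extends to a local isometry $M_1\to M_2$ \cite[Chapter VI, Theorem 6.3]{KN}. Now let two connected minimal submanifolds $M_1$ and $M_2$ of $Q$ have an open part in common, with $M_2$ complete. Then there is a local isometry from the universal cover of $M_1$ to $M_2$, and by analyticity it commutes with the immersions. In particular the image of $M_1$ lies in that of $M_2$.
\end{rema}

\section{Centered minimal submanifolds}

\subsection{The differential system}

In Example \ref{centered}, write $\gamma=re^{i\phi}$, let $s$ be the arclength of the curve $(\gamma,\delta)$, and denote $d/ds$ by a dot. The induced metric is $ds^2+r^2g_{\Sp^{n-1}}$. A submanifold of $Q$ is minimal if and only if its position vector $Y$ in the usual model satisfies $\Delta Y=-n\kappa Y$. Here this reads
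\begin{equation}\label{ode}
\left\{\begin{array}{l}
r^{1-n}\dfrac{d}{ds}\big(r^{n-1}\dot\gamma\big)=\Big(\dfrac{n-1}{r^2}-n\kappa\Big)\gamma,\\[3mm]
r^{1-n}\dfrac{d}{ds}\big(r^{n-1}\dot\delta\big)=-n\kappa\,\delta .
\end{array}\right.
\end{equation}
As expected from \cite{HsL}, these are the equations of the geodesics of the space form in $\C\oplus E$, once its metric has been multiplied by $r^{2n-2}$.

The number $P:=r^{n+1}\dot\phi$ is constant. If $\kappa=0$, the vector $r^{n-1}\dot\delta$ is constant; we call $F$ its length. If $\kappa\neq0$, the bivector $r^{n-1}\delta\wedge\dot\delta$ is constant, and so is the non-negative number
\[
F^2:=\kappa\,r^{2n-2}\big(\la\delta,\delta\ra\la\dot\delta,\dot\delta\ra-\la\delta,\dot\delta\ra^2\big).
\]
Thus $\delta$ stays in an affine line or in a linear plane respectively, and the submanifold lies in a totally geodesic submanifold of dimension at most $2n+1$. Using $\la\delta,\delta\ra=\kappa-r^2$ when $\kappa\neq0$, the arclength condition takes in all cases the form
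\begin{equation}\label{energy}
\dot r^2=(1-\kappa r^2)\Big(1-\frac{P^2}{r^{2n}}\Big)-\frac{F^2}{r^{2n-2}} .
\end{equation}

\subsection{The Euclidean case}

Let $\kappa=0$. If $P=F=0$, the submanifold is part of an $n$-plane. Otherwise, after a similarity, we may assume that $(P,F)=(\sin\tau,\cos\tau)$ with $0\leq\tau\leq\pi/2$. Equations \eqref{ode} and \eqref{energy} then give
\[
\ddot r=\frac{nP^2}{r^{2n+1}}+\frac{(n-1)F^2}{r^{2n-1}},\qquad
\dot\phi=\frac{P}{r^{n+1}},\qquad \dot\delta=\frac{F}{r^{n-1}},
\]
with $\delta$ real valued. By \eqref{energy}, $r\geq1$ and $|\dot r|<1$, so the solution exists for all $s$. The function $r$ is strictly convex and attains its minimum value $1$. Up to congruence we obtain one complete minimal immersion $K_\tau$ of $\R\times\Sp^{n-1}$ into $\C^n\times\R$ for each $\tau$.

The submanifold $K_0$ is the catenoid of $\R^{n+1}$, and $K_{\pi/2}$ is the Lagrangian catenoid, which spans $\R^{2n}$. For $0<\tau<\pi/2$, neither $\phi$ nor $\delta$ is constant, and the affine span of $K_\tau$ is $\R^{2n+1}$.

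\begin{coro}\label{euclid}
Let $M$ be a connected minimal submanifold of $\R^N$, of dimension $n\geq3$, which is not contained in an $n$-plane. Assume that a non-empty open subset of $M$ is foliated by pieces of round $(n-1)$-spheres. Then, up to similarity, $M$ is part of $K_\tau$ for some $\tau\in[0,\pi/2]$. If $N<2n$, it is part of the catenoid. If $N=2n$, it is part of the catenoid or of the Lagrangian catenoid.
\end{coro}

\begin{proof}
By analyticity, no open part of $M$ is totally geodesic. The leaves are not totally geodesic either, and $\kappa=0$. By Theorem \ref{main}, some open part of $M$ is therefore centered or a rotation hypersurface. In the latter case $W$ is positive definite, since $\la u,u\ra=-|m|^2<0$, and the parametrization of Example \ref{centered} holds with $\gamma$ real. So an open part of $M$ is similar to part of some $K_\tau$. We conclude by Remark \ref{cont}.
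\end{proof}

\section{Geometry of the tilted submanifolds}

\subsection{Uniqueness of the foliation}

We return to the notation of Example \ref{tilted}, and write $x=(x_1,x_2,\hat x)$ with $\hat x\in\R^{n-1}$. The next lemma shows that the last item of Theorem \ref{main} cannot be absorbed into the others.

\begin{lemm}\label{distinct}
No open part of $T_b$ is totally geodesic, ruled, a rotation hypersurface or centered. If $b\neq\tilde b$, no open part of $T_b$ is congruent to an open part of $T_{\tilde b}$. The second fundamental form of $T_0$ is unbounded.
\end{lemm}

\begin{proof}
We work at $t=0$. Let $U:=i\Omega x/|\Omega x|$ be the unit tangent vector orthogonal to the leaf, and let $\eta:=(h/r)(rz-hy)$. As in the proof of Lemma \ref{Tmin}, the form $\mathrm{II}_0:=\mathrm{II}-\la\cdot,\cdot\ra\eta$ vanishes on $T_x\Sigma$. By minimality, $\mathrm{II}_0(U,U)=-n\eta$. Since $n\geq3$, there is a unit vector $Y=(0,0,\hat Y)$ with $\hat Y\perp\hat x$. It is tangent to $\Sigma$, the vector $iY$ is normal to $T_b$, and
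\[
\mathrm{II}_0(U,Y)=\mathrm{II}(U,Y)=\frac{iY}{|\Omega x|}.
\]
Together with \eqref{speed}, this proves the last assertion. It also shows that the values of $\mathrm{II}$, and those of $\mathrm{II}_0$, span a space of dimension at least $2$. So no open part of $T_b$ lies in a totally geodesic submanifold of dimension $n+1$.

Suppose that another umbilical foliation had a tangent hyperplane $\Pi\neq T_x\Sigma$ at $x$. Then $\mathrm{II}=\la\cdot,\cdot\ra\tilde\eta$ on $\Pi$ for some vector $\tilde\eta$, and $\tilde\eta=\eta$ because $\Pi\cap T_x\Sigma\neq0$. The quadratic form $\mathrm{II}_0$ would vanish on two distinct hyperplanes. It would then be the product of two linear forms and a fixed vector, and we have just seen that it is not. Hence every open part of $T_b$ has only one umbilical foliation.

Its leaves are small spheres, so $T_b$ is nowhere ruled. If $f$ is a local submersion defining the foliation, then on each leaf $|\nabla f|^{-2}$ is a constant multiple of $1+\sigma\la y,\varepsilon\ra$, by \eqref{speed}. On a centered submanifold this function is constant along the leaves, whereas here $\sigma>0$. Finally, an affine function on a round sphere is determined by its restriction to any open set. So $\sigma$, and with it $b$, is a local invariant.
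\end{proof}

\subsection{Closed examples}

We call a closed connected immersed minimal submanifold of $\Sp^N$ \emph{tilted} if one of its open parts is congruent to an open part of some $T_b$. By Theorem \ref{main} and Lemma \ref{distinct}, this holds exactly when some non-empty open subset carries an umbilical foliation and is nowhere of one of the first four types.

\begin{coro}\label{closed}
Let $n\geq3$. The sphere $\Sp^N$ contains a closed tilted minimal submanifold of dimension $n$ if and only if $N\geq2n+1$ and $n$ is a sum of two squares of integers. In that case it contains infinitely many, pairwise non-congruent. If in addition $n$ is odd and square-free, infinitely many of them are embeddings of $\Sp^1\times\Sp^{n-1}$.
\end{coro}

\begin{proof}
Let $M$ be closed and share an open part with $T_b$. By Remark \ref{cont}, the second fundamental form of $T_b$ is bounded and the image of $T_b$ lies in that of $M$. Hence $b>0$ by Lemma \ref{distinct}, and so $N\geq2n+1$.

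The closure of $\{e^{it\Omega}\}$ is a torus $\Gamma$, and the compact image of $M$ contains $\Gamma\cdot\Sigma$. At a point $x\in\Sigma$ with $x_1x_2\neq0$ and $\hat x\neq0$, the torus $\Gamma$ acts freely and its orbit is orthogonal to $\R^{n+1}$. So $\Gamma\cdot\Sigma$ contains a submanifold of dimension $n-1+\dim\Gamma$. Therefore $\dim\Gamma=1$, which means that $a$ and $b$ are rational. Thus $2n$ is a sum of two rational squares. By the classical two squares theorem, this is equivalent to $n$ being a sum of two squares of integers.

Conversely, if $n$ is such a sum, the circle $a^2+b^2=2n$ has a rational point, and so its rational points are dense. Infinitely many of them have $a>0$ and $0<b<1$. For each of these, write $a=j/l$ and $b=k/l$, with $j,k,l$ positive integers without common factor. Then $T_b$ descends to an immersion of $(\R/2\pi l\Z)\times\Sigma$. By Lemma \ref{distinct}, these immersions are pairwise non-congruent.

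Finally let $n$ be odd and square-free. We show that each of these immersions is injective. In the relation $j^2+k^2=2nl^2$ the integer $2n$ is square-free, so a prime dividing two of $j,k,l$ divides the third. Also $j$ and $k$ have the same parity. It follows that $j$ is prime to $2kl$.

Next, $x_1>0$ on $\Sigma$. Indeed, at a point of $\Sigma$ with $x_1=0$ we would have
\[
\frac1{2n}=\la x,z\ra^2\leq\frac{1-b^2}{2n-2b^2}<\frac1{2n}.
\]
So $x_1$ has constant sign on $\Sigma$, and this is its sign at the centre $hz$.

Suppose now that $e^{il\theta\Omega}x=\tilde x$, with $x,\tilde x\in\Sigma$. The first coordinate gives $e^{ij\theta}=1$ and $\tilde x_1=x_1$. Since $\la x,z\ra=\la\tilde x,z\ra$, we also get $\tilde x_2=x_2$. If $x_2\neq0$, then $e^{ik\theta}=1$. If $x_2=0$, then $\hat x\neq0$, because $z_1^2>1/2>h^2$ shows that $(1,0,\dots,0)\notin\Sigma$; hence $e^{2il\theta}=1$. As $j$ is prime to $2kl$, in both cases $\theta\in2\pi\Z$ and $\tilde x=x$.
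\end{proof}

For instance, there is no closed tilted submanifold of dimension $3$, $6$ or $7$, while there are infinitely many of dimension $4$, $5$ or $8$. The choice $(a,b)=(41/13,\,3/13)$ gives an embedded minimal $\Sp^1\times\Sp^4$ in $\Sp^{11}$, foliated by round spheres of radius $3/\sqrt{10}$ which are not the orbits of a group of isometries.

\end{document}
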